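# Entropy Bound on the Many-Body Mobility Edge in Quantum Sun Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum sun model, in which spin $j$ couples to a small dot with amplitude $\alpha^j$, is believed to have a many-body mobility edge. We prove that typical eigenstates of entropy density $s$ are localized whenever $\alpha<e^{-s/2}$. This holds for any dot and any coupling strength, with or without U(1) symmetry. The region extends beyond $\alpha=1/\sqrt2$, reaches $\alpha=1$ at the spectral edges, and is strictly larger than the one predicted from a Gaussian density of states. We also prove that a weakly coupled dot fails to start an avalanche even when the couplings decay only as $e^{-\mu j^{3/4}}$. We do not prove that ergodic samples exist.

***Introduction.*** Whether localized and ergodic states can coexist at different energy densities is a long-standing question in many-body localization. De Roeck *et al.* argued that mobile hot bubbles destroy such mobility edges in lattice systems [1]. The quantum sun model (QSM) grew out of the theory of avalanches [2,3], and its numerically sharp transition near $\alpha=1/\sqrt2$ makes it a good test case [4]. Pawlik, Sierant, Vidmar and Zakrzewski found numerical evidence for a mobility edge in the QSM and in a U(1) symmetric variant, and proposed a formula for its shape [5]. The formula has been used since [6].

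Rigorous results are much more limited. De Roeck and Hannani proved that all eigenstates are localized for $\alpha<1/8$, and obtained Poisson statistics for small $\alpha$ [7]. Their result does not reach $\alpha>1/\sqrt2$, where the mobility edge lies. In that range a sufficiently large dot is expected to start an avalanche [8], although heuristic and numerical work indicates that a small one can fail [9].

In this Letter we prove two theorems in that range. The first establishes the localized side of the mobility edge, uniformly in the system size, and corrects the formula of [5]. The second gives localization at all energies for a weakly coupled dot, even for subexponential couplings. Its proof also shows that, at the parameters of [5], no $\alpha<1$ is ergodic with probability one.

***Analytical estimate of the mobility edge.*** The hybridization condition [2,4] places the transition where $\alpha^{2L}$ times the density of states is of order one. Let $\varepsilon\in[0,1]$ be the energy rescaled to the bandwidth $aL$, and let $b^2L$ be the energy variance. A Gaussian density of states gives [5]

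$$\alpha_{\rm G}(\varepsilon)=\frac1{\sqrt2}\exp\frac{a^2(\varepsilon-1/2)^2}{4b^2}.\tag{1}$$

For independent spins in random fields $h$, one has $a=\mathbb E|h|$ and $b^2=\mathbb E h^2/4$.

A fixed $\varepsilon\ne1/2$ is, however, a large deviation, where the Gaussian approximation fails. At inverse temperature $\beta$, with $p=1/(1+e^{\beta|h|})$, the exact energy and entropy densities are

$$\varepsilon=\frac{\mathbb E[|h|p]}{\mathbb E|h|},\qquad s=-\mathbb E[p\ln p+(1-p)\ln(1-p)].\tag{2}$$

The same condition then gives the *entropy line*

$$\alpha_*(\varepsilon)=e^{-s(\varepsilon)/2}.\tag{3}$$

Pinsker's inequality and the Cauchy–Schwarz inequality yield

$$s\le\ln2-2\,\mathbb E(p-\tfrac12)^2\le\ln 2-\frac{a^2(\varepsilon-1/2)^2}{2b^2}.$$

The first inequality is strict for $\beta\ne0$, so $\alpha_*>\alpha_{\rm G}$ at every $\varepsilon\neq1/2$.

The difference is qualitative. For $h$ uniform in $[1/2,3/2]$, as in [5], the maximum of (1) is $e^{3/13}/\sqrt2\approx0.891$, and above it (1) predicts no localized states. In contrast, $\alpha_*\to1$ as $\varepsilon\to0$ or $1$.

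***The Quantum Sun models.*** Let $x_j=S^z_j+1/2\in\{0,1\}$ for the $L$ outer spins. Up to a constant, the Hamiltonian is

$$H=R+\sum_{j=1}^Lh_jx_j+\sum_{j=1}^LV_j,\qquad V_j=T_jS_j^++T_j^\dagger S_j^-.\tag{4}$$

The operators $R=R^\dagger$ and $T_j$ act on a dot of fixed dimension $D$. The fields $h_j$ are independent and identically distributed, with a density bounded by $\rho$ and supported in $[-\bar h,\bar h]$. We condition on $R$ and $T_j$, so probabilities refer to the fields unless stated otherwise.

In [5], $R$ is a GOE matrix, block diagonal in the U(1) case. The couplings are $T_j=\frac12g_0\alpha^{u_j}S^x_{n_j}$ in the original model and $T_j=\frac12g_0\alpha^{u_j}S^-_{n_j}$ in the U(1) model. Here $n_j$ is a spin of the dot and $|u_j-j|\le0.2$. Both models therefore satisfy $\|T_j\|\le g\alpha^j$ for some $g$.

By Weyl's inequality, the ordered eigenvalues of $H$ are within $O(1)$ of those of $\sum_jh_jx_j$. The Gibbs state thus concentrates at the energy (2).

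***Localization below the entropy line.*** Let $\psi_b$ be an orthonormal eigenbasis, with energies $E_b$ and Gibbs weights $w_b\propto e^{-\beta E_b}$. Draw $b$ with probability $w_b$, and measure $x_{n+1},\dots,x_L$ on two copies of $\psi_b$. Let $q_n$ be the probability that the results differ. A small $q_n$ means that typical eigenstates have all spins beyond $n$ frozen in one configuration. Define

$$\Phi(t)=\ln\mathbb E[p^{1-t}+(1-p)^{1-t}],\qquad \Phi(0)=0,\quad\Phi'(0)=s.$$

**Theorem 1.** *Let $\|T_j\|\le g\alpha^j$ with $g$ and $R$ arbitrary. Let $\beta\in\mathbb R$ and $\alpha<e^{-s/2}$. Then, for all $0\le n\le L$,*

$$\mathbb E\,q_n\le Ce^{-cn},\qquad c=\max_{0\le t\le1}\frac{2t\ln(1/\alpha)-\Phi(t)}{1+t}>0,\tag{5}$$

*with $C$ independent of $n$ and $L$.*

*Proof.* Fix $n<L$ and $0<\eta\le1$. Let $H_n$ be the Hamiltonian of the dot and the first $n$ spins, and put $V=\sum_{j>n}V_j$, so that $\|V\|\le C\alpha^n$.

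The operator $H-V$ has eigenvectors $\phi=|e\rangle\otimes|y\rangle$. Here $|e\rangle$ is an eigenvector of $H_n$ with energy $e$, depending only on $h_1,\dots,h_n$, and $y$ is a configuration of the other spins. The energy of $\phi$ is $E_\phi=e+h\cdot y$, and its Gibbs weight is $\omega_\phi=\omega(e)\prod_{j>n}\omega_j(y_j)$. The partition functions of $H$ and $H-V$ have a bounded ratio, so

$$w_b\le C\omega_\phi\quad\text{whenever }|E_b-E_\phi|\le1.\tag{6}$$

We perform both measurements in the basis $\phi$, which does not change the law of $y$. Call an outcome *off shell* if $|E_b-E_\phi|>\eta$.

*Step 1: off-shell outcomes are rare.* We use $(E_b-E_\phi)\langle\psi_b|\phi\rangle=\langle\psi_b|V\phi\rangle$. Outcomes with $|E_b-E_\phi|>1$ then have total probability at most $\sum_bw_b\|V\psi_b\|^2\le C\alpha^{2n}$.

Put $G_\phi=(H-E_\phi-i\eta)^{-1}$. By (6) and Cauchy–Schwarz, the remaining off-shell outcomes have probability at most

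$$C\sum_\phi\omega_\phi\|G_\phi V\phi\|^2\le C\alpha^n\sum_{j>n}\alpha^{-j}\sum_\phi\omega_\phi\|G_\phi V_j\phi\|^2.\tag{7}$$

Let $P$ project onto $x_j\ne y_j$. Then $H-E_\phi=A\pm h_jP$, where $A$ does not depend on $h_j$. The vector $v=V_j\phi$ is also independent of $h_j$, and it lies in the range of $P$. Spectral averaging [10] gives

$$\int_{\mathbb R}dh_j\,\|G_\phi v\|^2=\pi\|v\|^2/\eta.$$

Indeed, $\eta\|G_\phi v\|^2=\operatorname{Im}\langle v|G_\phi v\rangle$. The Schur complement formula gives $PG_\phi P=(\pm h_j+B)^{-1}$ with $\operatorname{Im}B\le-\eta$, and the contour can be closed in the half-plane without poles.

In the $j$th term of (7), bound $\omega_j(y_j)$ by $1$ and average over $h_j$. The sum over $y_j$ gives a factor $2$, and the other weights sum to one. Since $\|v\|\le g\alpha^j$, the mean probability of an off-shell outcome is at most $C\alpha^{2n}/\eta$.

*Step 2: on-shell outcomes rarely differ only at spin $n+1$.* The difference $q_n-q_{n+1}$ is the probability that $y$ and $y'$ differ at spin $n+1$ and nowhere else. If this happens and both outcomes are on shell, then

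$$\big||e-e'|-|h_{n+1}|\big|\le2\eta.\tag{8}$$

By (6), this case has probability at most $C\sum_e\omega(e)\chi(e)$, where $\chi(e)$ indicates that (8) holds for some eigenvalue $e'$ of $H_n$.

Every $e'$ within $\bar h+2$ of $e$ has weight at least $\omega(e)/C$, so there are at most $C/\omega(e)$ of them. Averaging over $h_{n+1}$ therefore bounds $\chi(e)$ by

$$\min\{1,C\eta/\omega(e)\}\le C[\eta/\omega(e)]^t,\qquad 0\le t\le1.$$

By Weyl's inequality, the weights $\omega(e)$ agree with those of $n$ uncoupled spins up to bounded factors. Hence $\mathbb E\sum_e\omega(e)^{1-t}\le Ce^{n\Phi(t)}$.

*Step 3: summation.* The two steps give

$$\mathbb E(q_n-q_{n+1})\le C\alpha^{2n}/\eta+C\eta^te^{n\Phi(t)}.$$

Choose $\eta^{1+t}=\alpha^{2n}e^{-n\Phi(t)}$, with $t$ the maximizer in (5). Both terms are then at most $Ce^{-cn}$, and $c>0$ because $\Phi'(0)=s<2\ln(1/\alpha)$. Summing from $n$ to $L-1$ and using $q_L=0$ completes the proof. ∎

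No assumption was made about the middle of the spectrum, which may be ergodic. States whose first $n$ spins form a hot bubble are included through the Rényi sum in Step 2. They lower the rate $c$ but do not destroy localization.

***Failure of the avalanche above the line.*** We now allow much slower decay,

$$\|T_j\|\le g\,e^{-\mu j^{3/4}},\qquad\mu>0.\tag{9}$$

This includes every $\alpha<1$. For couplings that saturate (9), the hybridization condition predicts ergodicity at every energy with $s>0$.

Call the dot *$\Delta$-stiff* if all level spacings of $R$ are at least $\Delta$, and each of its eigenvectors obeys $|\langle a|T_j|a\rangle|\le ge^{-\mu j^{3/4}}/\Delta$ for all $j$. For outer configurations, put $d(x,y)=\sum_jj^{3/4}|x_j-y_j|$. Let $\kappa=1/1.69$.

**Theorem 2.** *Assume (9) and fix $\delta_0>0$. Suppose that either $g\le g_*$, or the dot is $\Delta$-stiff with $\Delta\ge\Delta_*(g)$. The positive thresholds depend on $\mu,D,\rho,\bar h,\delta_0$ and not on $L$. Then there is an event $\mathcal G$ of probability at least $1-\delta_0$ with the following properties.*

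*(i) For all $L$ and all configurations $x,y$,*

$$\mathbb E\Big[1_{\mathcal G}\sup_t\|\langle y|e^{-iHt}|x\rangle\|\Big]\le Ce^{-c\,d(x,y)^\kappa},$$

*where the norm is that of an operator on the dot.*

*(ii) Almost surely on $\mathcal G$, for all large $L$, every eigenstate has entanglement entropy at most $L^{0.97}$ across every bipartition.*

Part (i) holds for every initial configuration, and hence at all energy densities. The proof is in the Supplementary material.

**Corollary.** *In both models of [5], for any $g_0$ and any $\alpha<1$, conclusion (ii) holds with positive probability over $R$ and the fields.*

*Proof.* The event $\|R-\Delta'\operatorname{diag}(1,\dots,D)\|\le1$ has positive probability in both ensembles. On it, the level spacings are at least $\Delta'-2$. Each eigenvector has a component of norm at most $1/(\Delta'-1)$ orthogonal to some $S^z$ basis vector, and $T_j$ has zero diagonal in that basis. For $\Delta'\ge3$ the dot is therefore $\frac12(\Delta'-1)$-stiff. Take $\Delta'$ large and apply Theorem 2 with $\delta_0=1/2$. ∎

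This probability may be extremely small, so there is no conflict with the numerics on typical samples.

***Entanglement entropy of eigenstates.*** The entanglement entropy $S_b$ of $\psi_b$ is at most the Shannon entropy of its distribution in the $S^z$ basis. With $p_{bj}=\langle\psi_b|x_j|\psi_b\rangle$, this gives

$$S_b\le\ln D+\sum_j2\sqrt{p_{bj}(1-p_{bj})}.$$

Moreover, $\sum_bw_b\,2p_{bj}(1-p_{bj})\le q_{j-1}$. Theorem 1 and Jensen's inequality then give an area law below the entropy line:

$$\sup_L\ \mathbb E\sum_bw_bS_b<\infty.$$

A microcanonical statement also follows. Let $\varepsilon<1/2$ and $\alpha<\alpha_*(\varepsilon)$, and let $\mathcal S$ be the set of eigenstates with rescaled energy below $\varepsilon$. The case $\varepsilon>1/2$ is symmetric.

Weyl's inequality and the equivalence of ensembles for independent spins give, almost surely, $|\mathcal S|=e^{sL+o(L)}$ and $w_b\ge e^{-sL-o(L)}$ on $\mathcal S$. The uniform measure on $\mathcal S$ is thus at most $e^{o(L)}$ times the Gibbs measure. Apply (5) with $n=\lfloor\delta L\rfloor$, followed by Markov's inequality and the Borel–Cantelli lemma. For each $\delta>0$, all but an exponentially small fraction of $\mathcal S$ then has $S_b\le\delta L+O(1)$.

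For the U(1) model, apply Theorem 1 to $H-S^z_{\rm tot}$. This operator has the form (4), with the symmetric fields $h_j-1$. Its Gibbs state has zero magnetization density, so the same argument applies in the largest symmetry sector. The entropy line of that sector is (3), with $h$ replaced by $h-1$ in (2).

***Conclusions.*** For every $\alpha<1$, both QSMs have a range of energies with positive entropy density in which typical eigenstates are localized in the thermodynamic limit. Whenever the middle of the spectrum is ergodic, a mobility edge therefore exists, and the ergodic region obeys $s(\varepsilon)\ge2\ln(1/\alpha)$. This excludes the Gaussian formula (1) at every $\varepsilon\ne1/2$.

Above the entropy line, ergodicity can only be a property of some samples, and their probability tends to zero with the coupling. We have not shown that such samples exist, so it remains open whether (3) is attained. Level statistics and decay slower than (9) also remain open.

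## Supplementary material

We prove Theorem 2 by a multiscale analysis [11] on the hypercube of configurations. Weighted metrics of this kind come from KAM theory with spatial structure [12]. Comparing the spectra of two regions with correlated potentials follows the two-volume Wegner bounds of [13].

The main difficulty is that a region of radius $r$ has up to $2^{r^{4/3}}$ inequivalent environments, so resonances cannot simply be excluded. We bound instead the number of *independent* resonances.

### Peaks and ladders

Put $\ell_j=j^{3/4}$, and let $\ell(J)=\sum_{j\in J}\ell_j$ be the weight of a set of spins. Define $d_J(x,y)=\sum_{j\notin J}\ell_j|x_j-y_j|$, so that $d-\ell(J)\le d_J\le d$. Balls $B(x,r)$ refer to $d$. For $r\ge1$,

$$\#\{J:\ell(J)\le r\}\le e^{Cr^{4/7}},\qquad \ell(J)\le r\ \Rightarrow\ |J|\le Cr^{4/7}.\tag{S1}$$

The first bound follows from $e^{tr}\prod_j(1+e^{-t\ell_j})\le\exp(tr+Ct^{-4/3})$ at $t=r^{-3/7}$. The second follows from $\sum_{j\le n}\ell_j\ge\frac47n^{7/4}$.

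Regard an eigenvector of energy $E$ as a function $\psi(x)\in\mathbb C^D$, and set $f(x)=\|\psi(x)\|$. Let $x^{(j)}$ be $x$ with spin $j$ flipped. Then

$$(R+h\cdot x-E)\psi(x)=-\sum_jT_j^\sharp\psi(x^{(j)}),\qquad T_j^\sharp\in\{T_j,T_j^\dagger\}.\tag{S2}$$

Call $x$ an *$m$-peak* if $f(y)\le e^{m\,d(x,y)}f(x)$ for all $y$. By the triangle inequality, a maximizer $p$ of $e^{-m\,d(y,p)}f(p)$ is an $m$-peak. So for every $y$ there is an $m$-peak $p$ with

$$f(y)\le e^{-m\,d(y,p)}f(p).\tag{S3}$$

Define scales and masses by

$$r_{k+1}=r_k^{1.3},\qquad K_k=\lceil r_k^{0.27}\rceil,\qquad m_0=\mu/2,\qquad m_{k+1}=m_k(1-12r_k^{-0.01}).$$

We take $r_0$ large, depending only on $\mu,D,\rho,\bar h,\delta_0$ and an upper bound on $g$. In particular, all $m_k\ge\mu/4$. Let $P_k$ be the set of $m_k$-peaks of $\psi$.

Consider pairs of configurations $(x_i,x_i')$, $i=1,\dots,K$. Let $F_i$ be the set of spins on which the $i$th pair differs but no earlier pair does. The pairs form a *$k$-ladder* if all $2K$ points are within $r_{k+1}$ of each other and $\ell(F_i)\ge r_k/4$ for every $i$. We will prove by induction that

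$$P_k\text{ contains no }k\text{-ladder of length }K_k.\tag{H$_k$}$$

A *$k$-blob* is a set $U=\{y:d_J(v,y)\le r_k\}$ with $\ell(J)\le r_k^{1.28}$. We write $H_U$ for the restriction of $H$ to $U$. In the next two sections, $r=r_k$ and $\delta=\mu/10$.

### Peaks produce resonances

**Lemma 1.** *Assume* (H$_k$). *For each $x\in P_{k+1}$ there is a $k$-blob $U\subset B(x,2r^{1.29})$ with $\operatorname{dist}(E,\operatorname{spec}H_U)\le e^{-\delta r}$.*

*Proof.* Let $\mathcal P=P_k\cap B(x,r_{k+1}/2)$, and start with $J=\emptyset$. While there are $p,p'\in\mathcal P$ with $r/4\le d_J(p,p')\le r^{1.01}$, add to $J$ the spins on which they differ. The chosen pairs form a $k$-ladder, so the process stops after fewer than $K_k$ steps. At the end, $\ell(J)\le r^{1.28}$, and all $p,p'\in\mathcal P$ satisfy

$$d_J(p,p')<r/4\quad\text{or}\quad d_J(p,p')>r^{1.01}.\tag{S4}$$

Put $m=m_k$, $\vartheta=6r^{-0.01}$ and $m'=m(1-\vartheta)$, so that $m_{k+1}=m'-m\vartheta$. Let $v$ maximize $e^{-m'd_J(x,v)}f(v)$. If $d(x,y)>r^{1.29}$, the peak property of $x$ gives

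$$e^{-m'd_J(x,y)}f(y)\le e^{m\ell(J)-m\vartheta\,d(x,y)}f(x)<f(x).$$

Hence $d(x,v)\le r^{1.29}$. Normalize $f(v)=1$. Maximality gives

$$f(y)\le e^{m'd_J(v,y)}\quad\text{for all }y,\tag{S5}$$

so $v\in\mathcal P$. Take $U=\{y:d_J(v,y)\le r\}$, which lies in $B(x,2r^{1.29})$.

Let $u\in U$ and $w=u^{(j)}\notin U$, so that $r<d_J(v,w)\le r+\ell_j$. We claim that

$$e^{-\mu\ell_j}f(w)\le e^{-\mu\ell_j/4}e^{-\mu r/8}.\tag{S6}$$

For $\ell_j\ge4r$ this follows from (S5) and $m'\le\mu/2$. For $\ell_j<4r$, (S3) and (S5) give $p\in P_k$ with

$$f(w)\le\exp[-m\,d_J(w,p)+m'd_J(v,p)].$$

There are two cases.

- If $d_J(v,p)<r/4$, then $d_J(w,p)>3r/4$, and $f(w)\le e^{-mr/2}$.
- Otherwise $d_J(v,p)>r^{1.01}$. This follows from (S4) if $p\in\mathcal P$, and from $d(x,p)>r_{k+1}/2$ if not. Since $d_J(w,p)\ge d_J(v,p)-5r$, we get $f(w)\le e^{5mr-m\vartheta r^{1.01}}=e^{-mr}$.

As $m\ge\mu/4$, this proves (S6).

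By (S2) and (S6), the restriction $\psi_U$ satisfies $\|(H_U-E)\psi_U\|\le C|U|^{1/2}e^{-\mu r/8}$. Also $\|\psi_U\|\ge1$, and $|U|\le e^{Cr^{0.74}}$ by (S1). The lemma follows. ∎

### Probability of independent resonances

**Lemma 2.** *Fix a $(k+1)$-ladder of length $K\le r$. Fix $k$-blobs $U_i\subset B(x_i,2r^{1.29})$ and $U_i'\subset B(x_i',2r^{1.29})$. The event*

$$\operatorname{dist}(\operatorname{spec}H_{U_i},\operatorname{spec}H_{U_i'})\le2e^{-\delta r}\quad\text{for all }i\tag{S7}$$

*has probability at most $\exp[-cKr/\ln(8K)]$.*

*Proof.* Define vectors $u^l$ with disjoint supports $F_l$ by

$$u^l_j=\ell_j(x_l-x_l')_j/\ell(F_l),\qquad j\in F_l.$$

The matrix $A_{il}=u^l\cdot(x_i-x_i')$ is lower triangular, with unit diagonal and entries in $[-1,1]$. For $t\in\mathbb R^K$, the vector $u(t)=\sum_lt_lu^l$ obeys

$$|u(t)_j|\le\|t\|_\infty\min\{1,4\ell_j/r_{k+1}\}.$$

Fix the index of one ordered eigenvalue in each blob, and let $\Lambda_i(h)$ be the difference of the two eigenvalues in the $i$th pair. On $U_i$, the function $u(t)\cdot y$ differs from $u(t)\cdot x_i$ by at most $8r^{-0.01}\|t\|_\infty$, and likewise on $U_i'$. Weyl's inequality gives, for every real vector $h$,

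$$|\Lambda_i(h+u(t))-\Lambda_i(h)-(At)_i|\le\|t\|_\infty/8.\tag{S8}$$

Let $b=8K$, and let $n_*$ be the largest integer with $b^{-n_*}\ge8e^{-\delta r}$. Consider the $2^{Kn_*}$ vectors

$$t=\sum_{n=1}^{n_*}b^{-n}\sigma_n,\qquad\sigma_n\in\{0,1\}^K.$$

For two of them, let $n$ be the first digit that differs, and let $i$ be the first coordinate in which it differs. By triangularity, this digit contributes $\pm b^{-n}$ to $(A(t-t'))_i$. The later digits contribute at most $b^{-n}/7$, and so does the error in (S8). Therefore

$$|\Lambda_i(h+u(t))-\Lambda_i(h+u(t'))|>b^{-n}/2\ge4e^{-\delta r}.$$

Condition on the fields outside $F=\bigcup_lF_l$. Let $\mathcal A\subset[-\bar h,\bar h]^F$ be the set where $|\Lambda_i|\le2e^{-\delta r}$ for all $i$. By the last inequality, the translates $\mathcal A-u(t)$ are disjoint. They all lie in $[-\bar h-1,\bar h+1]^F$, so

$$\mathbb P(\mathcal A)\le2^{-Kn_*}[\rho(2\bar h+2)]^{|F|}.$$

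Note that $r_{k+2}^{4/7}\le r^{0.97}$. By (S1), $|F|\le CKr^{0.97}$, and there are at most $e^{CKr^{0.97}}$ choices of eigenvalue indices. Since $n_*\ge cr/\ln(8K)$, the lemma follows. ∎

Let $\mathcal B_k$ be the event that (S7) holds for some $L$, some $(k+1)$-ladder of length $K=K_{k+1}$, and some blobs as in Lemma 2. We count the distinct events in this union.

Consider a spin with $\ell_j>r$ that belongs to none of the blobs' sets $J$, and on which all ladder points and blob centres agree. Flipping it everywhere shifts all spectra by the same constant and leaves (S7) unchanged. The event is therefore determined by:

- the $4K$ sets on which the ladder points and blob centres differ from $x_1$, and the $2K$ sets $J$, each of weight at most $2r_{k+2}$;
- the values of $x_1$ on these sets and on the at most $r^{4/3}$ spins with $\ell_j\le r$;
- the number $\min\{L,r^{4/3}\}$.

By (S1) there are at most $\exp(r^{4/3}+CKr^{0.97})$ possibilities. Since $Kr\ge r^{1.351}$, Lemma 2 gives $\mathbb P(\mathcal B_k)\le e^{-r_k}$. We take $r_0$ so large that $\sum_k\mathbb P(\mathcal B_k)\le\delta_0/2$.

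By Lemma 1, outside $\mathcal B_k$, (H$_k$) implies (H$_{k+1}$). This holds simultaneously for all eigenvectors and all $L$.

### The initial scale

We first show that every $x\in P_0$ satisfies

$$\operatorname{dist}(E-h\cdot x,\operatorname{spec}R)\le\eta_0,\tag{S9}$$

where $\eta_0\to0$ as $g\to0$ or as $\Delta\to\infty$. Normalize $f(x)=1$, and put $\Gamma=g\sum_je^{-\mu\ell_j/2}$. By (S2) and the peak property,

$$\|(R+h\cdot y-E)\psi(y)\|\le\Gamma e^{\mu d(x,y)/2}.\tag{S10}$$

For weak coupling, $y=x$ gives (S9) with $\eta_0=\Gamma$.

For a stiff dot, take $\Delta\ge\max\{4\bar h,8\Gamma\}$. Let $R_a$ be the eigenvalue of $R$ nearest to $E-h\cdot x$, and put $Q=1-|a\rangle\langle a|$. For $y=x$ or $y=x^{(j)}$, all other eigenvalues are at least $\Delta/4$ from $E-h\cdot y$. Then (S10) gives

$$\|Q\psi(y)\|\le4\Gamma e^{\mu d(x,y)/2}/\Delta,$$

and in particular $|\langle a|\psi(x)\rangle|\ge1/2$. Projecting (S2) onto $|a\rangle$ and using stiffness gives (S9) with $\eta_0=2\Gamma(1+4\Gamma)/\Delta$.

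Let $\mathcal G_0$ be the event that

$$|h\cdot\sigma+R_a-R_{a'}|>2\eta_0$$

for all $a,a'$ and all nonzero $\sigma\in\{0,\pm1\}^{\mathbb N}$ with $\sum_j\ell_j|\sigma_j|\le r_1$. There are finitely many conditions, and each fails with probability at most $4\rho\eta_0$. Having fixed $r_0$, we choose $g_*$ or $\Delta_*$ so that $\mathbb P(\mathcal G_0)\ge1-\delta_0/2$.

On $\mathcal G_0$, (S9) shows that distinct points of $P_0$ are more than $r_1$ apart, so (H$_0$) holds. Hence (H$_k$) holds for all $k$ on $\mathcal G=\mathcal G_0\setminus\bigcup_k\mathcal B_k$, and $\mathbb P(\mathcal G)\ge1-\delta_0$.

### Dynamics and entanglement

Put $m=\mu/4$. An $m$-peak belongs to every $P_k$. Call $p,p'$ *linked* if they are $m$-peaks of the same eigenvector. We claim that

$$\mathbb P(\mathcal G\text{ and }p,p'\text{ linked})\le e^{-c\,d(p,p')^\kappa}.\tag{S11}$$

For $0<d(p,p')\le r_1$ the event is empty. Otherwise choose $k$ with $r_{k+1}<d(p,p')\le r_{k+2}$, so that $(p,p')$ is a $(k+1)$-ladder of length one. If the points are linked on $\mathcal G$, Lemma 1 supplies two blobs obeying (S7).

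Given $p$ and $p'$, there are at most $e^{Cr_k^{0.74}}$ pairs of such blobs. Lemma 2 with $K=1$ thus bounds the probability by $e^{-cr_k}$. Since $r_k=r_{k+2}^\kappa$, this proves (S11).

*Proof of (i).* Apply (S3) at $x$ and at $y$ to each normalized eigenvector, and use $\sum_bf_b(p)f_b(p')\le D$. This gives

$$\|\langle y|e^{-iHt}|x\rangle\|\le\sum_bf_b(x)f_b(y)\le D\sum_{p,p'\text{ linked}}e^{-m\,d(x,p)-m\,d(p',y)}.$$

Take the expectation on $\mathcal G$ and use (S11) together with

$$d(x,y)^\kappa\le d(x,p)^\kappa+d(p,p')^\kappa+d(p',y)^\kappa.$$

The remaining sums over $p$ and $p'$ are bounded uniformly in $L$ by (S1).

*Proof of (ii).* Let $\lambda=C_1L^{1/\kappa}$ with $C_1$ large. Sum (S11) over the at most $4^L$ pairs with $d(p,p')>\lambda$. The probability that $\mathcal G$ holds and some such pair is linked is at most $e^{-L}$. By the Borel–Cantelli lemma, almost surely on $\mathcal G$ and for large $L$, the $m$-peaks of each eigenvector lie in a single ball $B(p,\lambda)$.

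By (S3) and (S1), the eigenvector then has weight at most $Ce^{-m\lambda}$ outside $B(p,2\lambda)$. Its Shannon entropy in the $S^z$ basis, and hence its entanglement entropy, is at most

$$\ln(2D)+C\lambda^{4/7}+CLe^{-m\lambda}.$$

Since $1.69\cdot\frac47<0.97$, this is at most $L^{0.97}$ for large $L$. ∎
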